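\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{xspace}

\newcommand{\etal}{et~al.\xspace}
\newcommand{\mypar}[1]{\smallskip\noindent{\bfseries #1.}}
\newcommand{\rk}{\operatorname{rk}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\title{Morphing Planar Orthogonal Drawings\\ in Half the Spirality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Van Goethem, Speckmann, and Verbeek~\cite{GSV} showed how to morph between two equivalent planar orthogonal drawings of a possibly disconnected graph with $s$ linear morphs, where $s$ is the spirality of one drawing relative to the other. With $s+1$ linear morphs they also keep the complexity of the drawing linear. In this paper we halve both bounds and determine the optimum: for every $s\ge2$ the worst-case number of linear morphs is exactly $\lceil s/2\rceil+1$. The lower bound holds for paths, even if the intermediate drawings need not be orthogonal and may have any number of bends.

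Our morph preserves planarity and orthogonality. For odd $s$ it has linear complexity. For even $s$ it has quadratic complexity, and one more linear morph brings this down to linear. Hence $\lfloor s/2\rfloor+2$ linear morphs of linear complexity always suffice. This is optimal for odd $s\ge3$ and within one of optimal for even $s$.
\end{abstract}

\section{Introduction}

The study of planar morphs goes back to Cairns~\cite{Cairns}, who proved that equivalent triangulations can be deformed into each other without crossings, and to Thomassen~\cite{Thomassen}, who extended this to all planar straight-line drawings. Later work measures a morph by the number of \emph{linear morphs} it consists of. For straight-line drawings with $n$ vertices, $O(n)$ linear morphs suffice, and $\Omega(n)$ are needed to unwind a spiral, because one linear morph turns an edge by less than a half-turn~\cite{Alamdari,Angelini}.

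Our subject is morphs between two planar orthogonal drawings $\Gamma_I$ and $\Gamma_O$ of complexity $n$ that stay orthogonal throughout. Biedl~\etal~\cite{BLPS} gave such a morph with $O(n^2)$ linear morphs, by twisting vertices and eliminating zigzags. Van Goethem and Verbeek~\cite{GV} reduced the number to $O(n)$ for connected graphs. Biedl, Lubiw, and Spalding-Jamieson~\cite{BLS} obtained $O(n)$ linear morphs for orthogonal box drawings of connected graphs on a grid of linear side length. The best explicit bounds we know of are due to van Goethem, Speckmann, and Verbeek~\cite{GSV} (see also the journal version~\cite{GSVj}). They hold for all graphs and are stated in terms of the \emph{spirality} $s=O(n)$ of $\Gamma_I$ relative to $\Gamma_O$. Their morphs remove one unit of spirality at a time.

We show that one linear morph can remove two units, and that this rate is best possible. For $s\ge2$ the worst-case number of linear morphs is bounded as follows.
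\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
 & \cite{GSV} & Theorem~\ref{thm:upper} & Theorem~\ref{thm:lower}\\
 & upper bound & upper bound & lower bound\\
\hline
any complexity & $s$ & $\lceil s/2\rceil+1$ & $\lceil s/2\rceil+1$\\
linear complexity & $s+1$ & $\lfloor s/2\rfloor+2$ & $\lceil s/2\rceil+1$\\
\hline
\end{tabular}
\end{center}
The first row is tight for every $s$ and the second for every odd $s$. We leave open whether $s/2+1$ linear morphs of linear complexity suffice for even $s$. Our morphs stretch the drawing horizontally by a factor that can be exponential in $s$, and we make no claim about grid size.

\mypar{Paper Outline}
Section~\ref{sec:prelim} recalls wires and spirality. In Section~\ref{sec:combine} we prove that a vertical morph, a horizontal morph, and any number of vertex twists fit into one linear morph, provided that the drawing is compressed horizontally at the same time. In Section~\ref{sec:upper} we derive the upper bounds from this. Section~\ref{sec:lower} contains the lower bound. For even $s$ it follows from the rotation argument of~\cite{Alamdari,Angelini}. For odd $s$ that argument falls short by one, and we close the gap with a configuration of 22 vertices that has no valid first intermediate drawing. Four technical proofs are given in the appendix.

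\section{Preliminaries}\label{sec:prelim}

\mypar{Orthogonal drawings}
In an \emph{orthogonal drawing} every edge is a polyline of horizontal and vertical \emph{segments}. Its \emph{nodes} are the vertices and bends, and its \emph{complexity} is the number of nodes. Two planar drawings are \emph{equivalent} if an orientation-preserving homeomorphism of the plane takes one to the other. A \emph{linear morph} moves all nodes along straight lines at constant speed. Between linear morphs we may insert and delete \emph{virtual} bends, which are flat or coincide with a neighboring node. As in~\cite{GSV}, the input is \emph{unified}: bends have been replaced by vertices, so that $\Gamma_I$ and $\Gamma_O$ are equivalent straight-line orthogonal drawings of a graph $G$ with $n$ vertices. \emph{All angles are measured in right angles.}

We write $\Gamma=(x,y)$, where $x$ and $y$ are the coordinate functions on the nodes. If $x'$ is constant on every vertical segment and $y'$ on every horizontal segment, then the linear morph from $(x,y)$ to $(x',y')$ maintains orthogonality. All our morphs have this form, so we only need to argue planarity. Whether an orthogonal drawing is planar depends only on the order of its $x$-coordinates and the order of its $y$-coordinates, ties included.

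\mypar{Wires}
Following~\cite{GSV,GV}, place a horizontal line, directed to the right, between any two consecutive $y$-coordinates of vertices in $\Gamma_O$. Likewise place a vertical line, directed downwards, between any two consecutive $x$-coordinates. These lines are the \emph{wires} of $\Gamma_O$. An \emph{equivalent set of wires} in $\Gamma_I$ consists of their images under an orientation-preserving homeomorphism that takes $\Gamma_O$ to $\Gamma_I$. The images must be orthogonal polylines that cross the edges and each other at right angles. Their segments are called \emph{links}, and the first and last link of each wire are unbounded and have the direction of the original line.

The \emph{spirality} $\sigma(\ell)$ of a link $\ell$ is the number of left turns minus the number of right turns before $\ell$ on its wire. We say that $\Gamma_I$ has \emph{spirality at most $s$} if there is an equivalent set of wires with $|\sigma(\ell)|\le s$ for all links. One can always take $s=O(n)$~\cite{GSV}. We cut the wires off at the \emph{box}, a large rectangle that contains all vertices, bends, and crossings.

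The first two claims below appear in~\cite{GV}, and the third in~\cite{GSV}.

\begin{lemma}\label{lem:wires}
Two links that cross have the same spirality. All links that cross an edge $e$ of $G$ have the same spirality $\sigma(e)$. If $e$ and $f$ share a vertex, then $|\sigma(e)-\sigma(f)|\le2$.
\end{lemma}

\mypar{Labels}
Let $\Delta$ be a planar straight-line orthogonal drawing. A \emph{labeled drawing} relative to $\Delta$ is an equivalent orthogonal drawing with an integer \emph{label} on each segment, such that:
\begin{enumerate}
\item A segment with label $r$ has the direction of its edge in $\Delta$, rotated counterclockwise by $r$.
\item Along an edge the label increases by one at a left turn and decreases by one at a right turn.
\item If a segment with label $r'$ follows one with label $r$ counterclockwise around a vertex, then the angle between them is the angle in $\Delta$ plus $r'-r$.
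\end{enumerate}
The next lemma restates Tamassia's theorem on orthogonal representations~\cite{Tamassia}.

\begin{lemma}\label{lem:realize}
Let $\Delta$ be connected. Prescribe for each edge a sequence of integers in which consecutive entries differ by one. If all angles given by rule~3 are positive, then a labeled drawing with these label sequences exists.
\end{lemma}

\mypar{Shifts}
A \emph{center} is the middle segment of a zigzag: its ends are a left and a right bend. Let $\Gamma=(x,y)$ be planar and let $x'$ be constant on its vertical segments. We call $x'$ a \emph{horizontal shift} of $\Gamma$ if, on every horizontal line, the nodes and vertical segments that meet the line keep their strict left-to-right order. The only exception is that the two ends of a horizontal center may receive the same value. Such a center is \emph{contracted}, and its two neighbors merge into one segment. \emph{Vertical shifts} are defined symmetrically.

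The drawing $(x',y)$ is planar, and for $0\le\alpha<1$ the function $(1-\alpha)x+\alpha x'$ is a horizontal shift that contracts nothing. When we apply a further shift we ignore the virtual bends left by contractions and carry them along on their segments by linear interpolation. Two successive horizontal shifts then form a horizontal shift. The zigzag-eliminating slides of Biedl~\etal~\cite{BLPS}, batched as in~\cite{BLS,GV}, give the following.

\begin{lemma}\label{lem:slide}
For every set of horizontal (vertical) centers there is a horizontal (vertical) shift that contracts exactly these centers.
\end{lemma}

\section{Combining vertical and horizontal morphs}\label{sec:combine}

Performing a vertical and a horizontal shift simultaneously can create crossings. But suppose that the target drawing is very narrow. Then the old $x$-coordinates dominate until the morph is almost over, so in effect the two shifts happen one after the other.

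\begin{lemma}\label{lem:merge}
Let $\Gamma=(x,y)$ be a planar orthogonal drawing, let $y'$ be a vertical shift of $\Gamma$, and let $x'$ be a horizontal shift of $(x,y')$. There is an $\varepsilon>0$ such that the linear morph from $(x,y)$ to $(\varepsilon x',y')$ maintains planarity.
\end{lemma}
\begin{proof}
Write $x_\alpha=(1-\alpha)x+\alpha x'$ and $y_\beta=(1-\beta)y+\beta y'$. Choose $0<\delta<1$ such that the order of the nodes in $x_\alpha$ is the same for all $\alpha\in(0,\delta]$, and their order in $y_\beta$ is the same for all $\beta\in[1-\delta,1)$. Let $\varepsilon=\delta^2$. Up to horizontal scaling, the drawing at time $t$ is $(x_\alpha,y_t)$ with
\[
\alpha=\frac{t\varepsilon}{1-t+t\varepsilon}.
\]
It is planar for $t=0$ and $t=1$. For $0<t<1$ every segment of $\Gamma$ has positive length and its original direction, so we only need to consider segments that share no node.

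If $t\le1-\delta$, then $\alpha\le\varepsilon/\delta=\delta$. We may therefore replace $\alpha$ by an arbitrarily small positive value without changing any order. The result is a small perturbation of $(x,y_t)$, which is planar and has no contracted segments. Hence it is planar.

If $t>1-\delta$, we may replace $y_t$ by $y_\beta$ with $\beta<1$ arbitrarily close to $1$. The result is a small perturbation of $(x_\alpha,y')$. That drawing is planar, and only vertical centers are contracted in it. So two segments without a common node are disjoint in it, unless they are the two horizontal neighbors of a contracted center. Such neighbors have different $y$-coordinates for every $\beta<1$.
\end{proof}

Shifts do not change the directions in which the edges leave a vertex. For this we use the twists of~\cite{BLPS}, in the shape of the redraw step of~\cite{GSV}. A \emph{clockwise twist} at a vertex $v$ replaces the beginning of the segment that leaves $v$ to the right by the path
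\[
v,\quad v+\delta(0,-1),\quad v+\delta(2,-1),\quad v+\delta(2,0),
\]
for a small $\delta>0$. The other segments at $v$ are replaced by rotated copies of this path, which meet only in $v$. If the old segment has label $r$, then the three new ones have labels $r-1$, $r$, $r+1$, starting from $v$, and the rest of the old segment keeps its label. A \emph{counterclockwise twist} is the mirror image.

\begin{lemma}\label{lem:twist}
Lemma~\ref{lem:merge} remains true if we apply any finite sequence of sufficiently small twists to $(\varepsilon x',y')$.
\end{lemma}
\begin{proof}
Let $v(t)$ be the position of a vertex $v$ at time $t$. A segment incident to $v$ is not part of a center, so it is never contracted. By compactness there is a $\rho>0$ such that, for all $v$ and all $t\in[0,1]$, the square of radius $\rho$ around $v(t)$ contains no other node and meets only the segments incident to $v$. We may assume that these squares are disjoint. Draw the twists of $v$ inside the square around $v(1)$. A new bend with final position $v(1)+z$ starts as a virtual bend at $v(0)$, so at time $t$ it is at $v(t)+tz$. The square thus always contains a scaled copy of the final planar figure.
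\end{proof}

Unlike the morph of Lemma~\ref{lem:merge}, the following one can end at any horizontal scale. We use it once, to stretch the drawing in advance.

\begin{lemma}\label{lem:first}
Let $x'$ be a horizontal shift of a planar orthogonal drawing $(x,y)$, let $\varphi,\psi$ be nondecreasing functions, and let $c>0$. The linear morph from $(\varphi(x),\psi(y))$ to $(cx',y)$ is planar at all times $t>0$.
\end{lemma}
\begin{proof}
The values $(1-t)\psi(y)+ty$ are ordered like $y$. Since $\varphi$ reverses no order, $(1-t)\varphi(x)+tcx'$ is a horizontal shift of $(x,y)$.
\end{proof}

\section{Halving the number of linear morphs}\label{sec:upper}

Let $s\ge1$ and fix an equivalent set of wires in $\Gamma_I$ with spirality at most $s$. It is convenient to morph backwards, from $\Gamma_O$ to $\Gamma_I$. The wires are needed only for the first linear morph. After that the morph is guided by a subdivision of $\Gamma_I$ into rectangles.

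\subsection{Frames}

Start with $\Gamma_I$ and the box. For the \emph{sparse frame}, add at every vertex a horizontal segment to the left and one to the right, unless an edge leaves in that direction. Each segment extends until it first meets $\Gamma_I$ or the box. For the \emph{full frame}, add the whole horizontal line through every vertex, clipped to the box. These lines and the top and bottom of the box are the \emph{rails}.

In both cases we turn all meeting points into vertices and obtain a straight-line orthogonal drawing $\Phi=(x_\Phi,y_\Phi)$ of a graph $F$. No inner face has a reflex angle, so $F$ is connected and all inner faces are rectangles. An edge of $F$ is \emph{real} if it lies on $\Gamma_I$. The sparse frame has $O(n)$ real edges and the full frame has $O(n^2)$. A drawing of $F$ induces a drawing of $G$, in which the new vertices on real edges are bends. We move the links slightly so that none is collinear with a vertex of $\Phi$.

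In this section labels are relative to $\Phi$. A labeled drawing of $F$ has \emph{level} $\tau\ge0$ if
\begin{enumerate}
\item[(a)] horizontal segments have absolute label at most $\tau$, and vertical segments have absolute label at most $\tau+1$; and
\item[(b)] at each vertex $v$ all incident segments have the same label $r(v)$, and $|r(v)|\le\max(0,\tau-3)$.
\end{enumerate}

\begin{lemma}\label{lem:peaks}
Let $\tau\ge1$. Suppose that a labeled drawing satisfies (a) and that all segments incident to vertices have absolute label less than $\tau$. Then a vertical shift contracts exactly the vertical segments with absolute label at least $\tau$. The same holds with horizontal and vertical exchanged.
\end{lemma}
\begin{proof}
Consider a vertical segment with label $r\ge\tau$; negative labels are symmetric. Both its ends are bends. Its two neighbors are horizontal, so they cannot have label $r+1$. Hence both have label $r-1$, and the segment is a center. Apply Lemma~\ref{lem:slide}.
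\end{proof}

\begin{lemma}\label{lem:start}
There is a drawing $(x,y)$ of $F$ of level $s-1$ such that, for every $c>0$, one planar linear morph takes $\Gamma_O$ to the drawing of $G$ induced by $(cx,y)$. This morph uses $O(1)$ bends per real edge.
\end{lemma}
\begin{proof}
Let $m=\max(0,s-4)$. If a vertex $v$ of $F$ lies on an edge of $G$, pick one such edge $e$ and let $r(v)$ be the integer in $[-m,m]$ closest to $-\sigma(e)$. Otherwise let $r(v)=0$.

Overlay $\Phi$ with the wires, turning crossings and bends into vertices, and prescribe labels as follows. Every link $\ell$ gets label $-\sigma(\ell)$. An edge $vv'$ of $F$ starts with label $r(v)$, has label $-\sigma(\ell)$ on both sides of each link $\ell$ that it meets, and ends with label $r(v')$. In between, its labels change monotonically. By Lemma~\ref{lem:wires} the bends of the wires become flat and all other angles are unchanged. So Lemma~\ref{lem:realize} yields a labeled drawing $(x_0,y)$ with all labels in $[-s,s]$. If $v$ lies on an edge $e$ of $G$, then $|r(v)+\sigma(e)|\le6$ by Lemma~\ref{lem:wires}. Hence every real edge has at most 12 bends.

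In $(x_0,y)$ the box is a rectangle and the wires form a straight grid, as in $\Gamma_O$. Each vertex of $G$ lies in the same cell as in $\Gamma_O$, and each edge of $G$ crosses the same wires in the same order. In $\Gamma_O$, the vertices in one column of the grid have a common $x$-coordinate. Let $\varphi$ map the $x$-range of each column of $(x_0,y)$ to this coordinate, and define $\psi$ likewise for the rows. Then $\varphi$ and $\psi$ are nondecreasing, and $(\varphi(x_0),\psi(y))$ induces $\Gamma_O$ with some virtual bends.

Now delete the wires. By Lemma~\ref{lem:peaks} a horizontal shift $x$ contracts all horizontal segments with absolute label $s$. The drawing $(x,y)$ has level $s-1$, and Lemma~\ref{lem:first} provides the morph.
\end{proof}

\subsection{Rounds}

\begin{lemma}\label{lem:round}
One planar linear morph takes a drawing of level $\tau\ge2$ to a drawing of level $\tau-2$. It creates $O(1)$ bends per edge, and each of them is incident to a segment with absolute label at least $\tau-4$.
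\end{lemma}
\begin{proof}
By Lemma~\ref{lem:peaks} a vertical shift contracts all vertical segments with absolute label at least $\tau$. By the same lemma a horizontal shift then contracts all horizontal segments with absolute label at least $\tau-1$. This establishes (a) for level $\tau-2$ and creates no bends.

Next, twist every vertex $v$ with $|r(v)|>\max(0,\tau-5)$ once or twice to establish (b), clockwise if $r(v)>0$ and counterclockwise otherwise. Each twist acts on a vertex whose current absolute label is $\tau-3$ or $\tau-4$. So the new segments have absolute label at most $\tau-2$, which preserves (a), and the new bends are as claimed. By Lemmata~\ref{lem:merge} and~\ref{lem:twist} all this takes one linear morph. The horizontal compression does not affect labels.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $\Gamma$ have level $0$, or let $\Gamma$ have level $1$ and $F$ be the full frame. For some $\varepsilon>0$, one planar linear morph without new bends takes $\Gamma$ to $(\varepsilon x_\Phi,y_\Phi)$.
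\end{lemma}
\begin{proof}
First consider a drawing of $F$ in which all labels are zero. It has the same angles as $\Phi$, so its inner faces and its outer boundary are rectangles. Inside the box, a vertical line consists of vertical edges and of pieces that run from the bottom to the top of a face. These edges and faces have positive height in $\Phi$. Hence $y_\Phi$ is a vertical shift of the drawing. Symmetrically, $x_\Phi$ is a horizontal shift of it.

If $\Gamma$ has level $0$, then Lemma~\ref{lem:peaks} with $\tau=1$ gives a vertical shift after which all labels are zero. We follow it by the vertical shift $y_\Phi$ and then by the horizontal shift $x_\Phi$.

If $\Gamma$ has level $1$, then the same lemma gives a vertical shift after which all vertical segments have label $0$ and all horizontal segments have label $0$ or $\pm1$. Now the edges that are horizontal in $\Phi$ are straight, and those that are vertical in $\Phi$ run upwards from their lower end in $\Phi$. So the rails are straight and appear in the same order as in $\Phi$. Every vertex lies on a rail. Applying an increasing function to the $y$-coordinates, which is a vertical shift, we move all vertices to their height in $\Phi$. Lemma~\ref{lem:peaks} then gives a horizontal shift after which all labels are zero, and we follow it by the horizontal shift $x_\Phi$.

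In both cases we have used vertical shifts followed by horizontal shifts, so Lemma~\ref{lem:merge} applies.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\Gamma_I$ and $\Gamma_O$ be unified planar orthogonal drawings of a possibly disconnected graph with $n$ vertices, where $\Gamma_I$ has spirality at most $s\ge1$. There is a morph from $\Gamma_I$ to $\Gamma_O$ that maintains planarity and orthogonality and consists of
\begin{enumerate}
\item[(i)] $\lceil s/2\rceil+1$ linear morphs, with complexity $O(n)$ for odd $s$ and $O(n^2)$ for even $s$; or
\item[(ii)] $\lfloor s/2\rfloor+2$ linear morphs, with complexity $O(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), use the sparse frame if $s$ is odd and the full frame if $s$ is even. Take the drawing of level $s-1$ from Lemma~\ref{lem:start}. After $\lfloor(s-1)/2\rfloor$ rounds of Lemma~\ref{lem:round} the level is $0$ for odd $s$ and $1$ for even $s$. Lemma~\ref{lem:finish} then leads to $(\varepsilon x_\Phi,y_\Phi)$. Multiply all $x$-coordinates in this sequence by $1/\varepsilon$. This preserves linearity and planarity, and the sequence now ends in $\Phi$. Prepend the morph of Lemma~\ref{lem:start} with $c=1/\varepsilon$, restrict to $G$, and reverse time. The number of linear morphs is $\lfloor(s-1)/2\rfloor+2=\lceil s/2\rceil+1$.

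The labels on the two sides of a bend never change while it exists. A bend created in a round that starts at level $\tau$ is therefore gone at level $\tau-6$, where all absolute labels are at most $\tau-5$. So at any time a real edge carries only some of its initial bends and the bends from $O(1)$ rounds. The complexity is thus linear in $n$ plus the number of real edges.

For odd $s$, (ii) is the same as (i). For even $s$, apply (i) with $s+1$.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

In this section intermediate drawings must be planar, but they need not be orthogonal and may have any complexity. We use only that the vertices move linearly.

\subsection{Windings}

Consider a continuous planar deformation from $\Gamma_I$ to $\Gamma_O$ and two vertices $p$ and $q$. Follow the angle $\theta$ of the vector $q-p$ continuously. The total change of $\theta$ is the \emph{winding} $w(p,q)=w(q,p)$. If $\lfloor\theta\rfloor$ changes by $j$ in total, then the pair \emph{advances $j$ quadrants}. The next lemma adapts the argument of~\cite{Alamdari,Angelini} from edges to arbitrary pairs.

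\begin{lemma}\label{lem:winding}
One planar linear morph changes $\theta$ by less than $2$ in absolute value. The sign of the change is that of $\det(z,z')$, where $z$ and $z'$ are the initial and final values of $q-p$. If $G$ is a path, then the windings in any two planar deformations from $\Gamma_I$ to $\Gamma_O$ differ by a multiple of $4$ that is the same for all pairs.
\end{lemma}
\begin{proof}
In a linear morph $q-p$ moves along a segment that avoids the origin, which gives the first two claims. Each winding is determined modulo $4$ by the two drawings. Let $qq'$ be an edge not incident to $p$. This edge never meets $p$, so $w(p,q')-w(p,q)$ is the angle that it sweeps around $p$ in $\Gamma_O$ minus the angle that it sweeps in $\Gamma_I$. This difference does not depend on the deformation. On a path, any unordered pair can be turned into any other by moving one vertex at a time along an edge.
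\end{proof}

We describe instances by sequences of linear orders on a finite set $P$. The \emph{sign} of an ordered pair $(p,q)$ in an order is $+1$ if $p$ precedes $q$ and $-1$ otherwise. A map $P\to\mathbb R^2$ is a \emph{chain} for an order if both coordinates strictly increase along that order. Let $R$ be the counterclockwise rotation by a right angle.

\begin{lemma}\label{lem:path}
Let $s\ge1$, let $<_0,\dots,<_s$ be linear orders on $P$, and let $A$ and $B$ be chains for $<_0$ and $<_s$. There are unified planar orthogonal drawings $\Gamma_I,\Gamma_O$ of a path whose vertices include $P$, such that $\Gamma_I$ has spirality at most $s$ and
\begin{enumerate}
\item[(i)] $\Gamma_I(p)=A(p)$ and $\Gamma_O(p)=R^sB(p)$ for all $p\in P$;
\item[(ii)] in some planar deformation from $\Gamma_I$ to $\Gamma_O$, every pair in $P$ with signs $\xi_0,\dots,\xi_s$ advances $\sum_{i=1}^s\xi_{i-1}\xi_i$ quadrants.
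\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:even}
For every even $s\ge2$ there are two drawings of a path with spirality at most $s$ that require $s/2+1$ linear morphs.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:path} to three points, ordered $p,q,r$ for even $i$ and $q,p,r$ for odd $i$. Let $A=B$ place them on the line $y=x$. Then $w(p,q)=-s$ and $w(q,r)=s$. By Lemma~\ref{lem:winding}, in every planar morph one of these two windings has absolute value at least $s$. So there are more than $s/2$ linear morphs.
\end{proof}

\subsection{Odd spirality}

Let $s=2k-1$ with $k\ge2$. We construct an instance for which $k$ linear morphs do not suffice. We use Lemma~\ref{lem:path} with only four distinct orders. The first and the last, $<_A$ and $<_B$, are the orders of the chains $A$ and $B$. In between, $<_i$ is an order $<_U$ for odd $i$ and an order $<_V$ for even $i$. A pair with signs $a,u,v,b$ in $<_A,<_U,<_V,<_B$ advances
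\[
au+(s-2)uv+vb
\]
quadrants. We call $uv$ its \emph{sense}. The pair is \emph{fast} if $a=v$ and $b=u$. It is \emph{slow at the start} if $a=-v$ and $b=u$, and \emph{slow at the end} if $a=v$ and $b=-u$. A fast pair advances $s$ quadrants in its sense, and a slow pair advances $s-2$. These notions do not depend on the order of the two points. We build $P$ one point at a time, such that $A$ and $B$ remain chains.

\mypar{Core}
Take four points, ordered $1,2,3,4$ in $<_U$ and $2,4,1,3$ in $<_V$, and place them on any chains $A$ and $B$. The pairs of positive sense form the path $1,3,2,4$. The pairs of negative sense form the path $2,1,4,3$.

\mypar{Anchors}
For each of the six core pairs $p<_Vr$, add an \emph{anchor} $c$ that lies between $p$ and $r$ in both $<_U$ and $<_V$. For a large $\lambda$, let
\begin{align*}
A(c)&=\lambda(5,1), & B(c)&=-\lambda(1,5) &&\text{if the sense of $(p,r)$ is positive,}\\
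A(c)&=\lambda(1,5), & B(c)&=\lambda(5,1) &&\text{if it is negative.}
\end{align*}
In both cases $(p,c)$ is slow at the end, $(c,r)$ is slow at the start, and both have the sense of $(p,r)$. Let $\eta$ be the angle with tangent $1/4$. Recall that $R^s$ exchanges horizontal and vertical. So for large $\lambda$, in both $\Gamma_I$ and $\Gamma_O$, these two pairs are within $\eta$ of horizontal if the sense is positive, and within $\eta$ of vertical if it is negative.

\mypar{Guards}
Each of these twelve slow pairs receives a \emph{guard} $d$. Suppose that the pair is slow at the start, and write it as $p<_Aq$. Make $d$ last in $<_V$ and put it between $p$ and $q$ in $<_U$. For a small $\delta>0$, let
\[
A(d)=A(q)+\delta\bigl(A(q)-A(p)\bigr),\qquad B(d)=B(q)+\delta\bigl(B(p)-B(q)\bigr).
\]
The pair $(p,q)$ has signs $+1,u,-1,u$ and sense $-u$. The pairs $(p,d)$ and $(q,d)$ have signs $+1,u,+1,u$ and $+1,-u,+1,-u$. So both are fast, $(q,d)$ has the sense of $(p,q)$, and $(p,d)$ has the opposite sense. For a pair that is slow at the end we do the same with $A$ and $B$ exchanged and $U$ and $V$ exchanged.

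\smallskip
This completes $P$, with $4+6+12=22$ points. Suppose that there is a planar morph $\Gamma_I=M_0,M_1,\dots,M_k=\Gamma_O$ with $k$ linear morphs. In the deformation of Lemma~\ref{lem:path}, a fast pair has winding of absolute value more than $2k-2$, and there are fast pairs of both senses. Adding a nonzero multiple of $4$ to all windings would produce one of absolute value more than $2k$. So by Lemma~\ref{lem:winding} the morph has the same windings as that deformation. In particular, each of the $k$ linear morphs turns each fast pair in its sense.

\begin{lemma}\label{lem:guard}
If a guarded pair is slow at the start (end), then the first (last) linear morph turns it against its sense.
\end{lemma}
\begin{proof}
Let $p<_Aq$ be slow at the start, with sense $\chi$ and guard $d$, and let $z=A(q)-A(p)$. In $M_0$ both $d-p$ and $d-q$ are positive multiples of $z$. These pairs are fast, with senses $-\chi$ and $\chi$. By Lemma~\ref{lem:winding},
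\[
\chi\det\bigl(z,M_1(d)-M_1(p)\bigr)<0<\chi\det\bigl(z,M_1(d)-M_1(q)\bigr).
\]
Subtracting gives $\chi\det(z,M_1(q)-M_1(p))<0$, as claimed. For a pair that is slow at the end, the three points are collinear in $M_k$, and the same computation applies to $M_{k-1}$.
\end{proof}

\begin{lemma}\label{lem:thin}
In $M_1$, every core pair of positive sense is within $\eta$ of horizontal, and every core pair of negative sense is within $\eta$ of vertical.
\end{lemma}
\begin{proof}
Let $p<_Vr$ have positive sense and anchor $c$. Both $c-p$ and $r-c$ advance $2k-3$ quadrants and end within $\eta$ of horizontal. For the vector under consideration, let $\theta_j$ be its angle in $M_j$.

For $c-p$ we have $0<\theta_0<\eta$, and hence $\theta_k>2k-2-\eta$. By Lemma~\ref{lem:guard}, $\theta_{k-1}>\theta_k$. Therefore
\[
2-\eta<\theta_{k-1}-2(k-2)\le\theta_1<\theta_0+2<2+\eta.
\]
For $r-c$ we have $2<\theta_0<2+\eta$, and hence $\theta_k>2k-\eta$. By Lemma~\ref{lem:guard}, $\theta_1<\theta_0$. Therefore
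\[
2-\eta<\theta_k-2(k-1)<\theta_1<\theta_0<2+\eta.
\]
In $M_1$ both vectors point to the left within an angle $\eta$, and so does their sum $r-p$. For negative sense the same inequalities hold with every angle $\theta$ replaced by $1-\theta$, so $r-p$ points downwards within an angle $\eta$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $s\ge2$ there are unified planar orthogonal drawings $\Gamma_I$ and $\Gamma_O$ of a path, where $\Gamma_I$ has spirality at most $s$, such that every planar morph between them consists of at least $\lceil s/2\rceil+1$ linear morphs. Hence Theorem~\ref{thm:upper}(i) is optimal for every $s\ge2$, and Theorem~\ref{thm:upper}(ii) is optimal for every odd $s\ge3$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:even} covers even $s$. For $s=2k-1$ take the instance above, and suppose that $k$ linear morphs suffice. Let $X$ and $Y$ be the width and height of the core in $M_1$. The three pairs of positive sense connect the core, and by Lemma~\ref{lem:thin} each has height at most $X/4$. So $Y\le3X/4$. The three pairs of negative sense likewise give $X\le3Y/4$. Hence $X=Y=0$, which contradicts the planarity of $M_1$.
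\end{proof}

\appendix
\section{Omitted proofs}

\begin{proof}[of Lemma~\ref{lem:wires}]
Let $H$ be the plane graph formed in $\Gamma_I$ by the edges of $G$, the wires, and the box, with all crossings and bends as vertices. Every edge of $G$ crosses a wire, so $H$ is connected. The corresponding arrangement in $\Gamma_O$, suitably subdivided, is an equivalent straight-line drawing of $H$.

Give each angle of $H$ a weight: its size in $\Gamma_O$ minus its size in $\Gamma_I$. The angle sum around a vertex or in a face is the same in both drawings, so the weights sum to zero around every vertex and in every face. The angles of $H$ are the edges of its medial graph, and the vertices and faces of $H$ are the faces of that graph. Hence there are integers $\pi(e)$ on the edges of $H$ such that the angle from $e$ counterclockwise to the next edge $f$ has weight $\pi(f)-\pi(e)$. Normalize $\pi$ to zero on one edge of the box.

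At crossings and on the box all weights are zero, so all edges that meet there have the same value. Along a wire, $\pi$ decreases by one at a left turn and increases by one at a right turn. Thus $\pi=-\sigma(\ell)$ on every link $\ell$, and $\pi$ is constant along every edge of $G$. This proves the first two claims. The angle between two edges at a common vertex is $1$, $2$, or $3$ in both drawings, which proves the third.
\end{proof}

\begin{proof}[of Lemma~\ref{lem:realize}]
Tamassia's theorem~\cite{Tamassia} is as follows. In a connected plane graph, prescribe positive integer angles at the vertices and a sequence of left and right turns on each edge. Suppose that the angles at every vertex sum to $4$, and that the total turn along a face, traversed with the face on the left, is $4$ for inner faces and $-4$ for the outer face. Then a planar orthogonal drawing with this embedding, these angles, and these turns exists.

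The drawing $\Delta$ satisfies these conditions. Take the turns and angles given by rules~2 and~3. Around a vertex the changes to the angles telescope. Along a face, each turn changes by the label after it minus the label before it, so these changes telescope as well. Hence the theorem applies. Rotate the resulting drawing so that rule~1 holds for one segment. By connectivity it then holds for all segments.
\end{proof}

\begin{proof}[of Lemma~\ref{lem:slide}]
It suffices to contract one horizontal center, since the others remain centers and shifts compose. Let the center run from $(a,h)$ to $(b,h)$ with $a<b$. By symmetry, assume that its neighbor at $(a,h)$ lies above it and its neighbor at $(b,h)$ lies below it. Move the following nodes to the right by $b-a$: all nodes with $x>b$, all nodes with $x\ge a$ and $y>h$, and the node $(a,h)$.

No vertical segment other than the two neighbors meets the center. So each vertical segment either moves as a whole or stays in place. On any horizontal line, all nodes and vertical segments to the right of a moved one move as well, except for the end $(b,h)$ of the center and the segment attached to it. Hence this is a horizontal shift that contracts only the given center.
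\end{proof}

\begin{proof}[of Lemma~\ref{lem:path}]
We first deform a line segment into a smooth arc with bounded tangent angles, and then make the arc orthogonal.

Let $e_i=R^i(1,1)$, which has angle $i+\frac12$. Let $\rk_i(p)$ be the rank of $p$ in $<_i$, and let $\rk_{-1}=\rk_{s+1}=0$. Place each $p\in P$ at $\rk_0(p)e_0$ and draw a segment through these points. For $i=0,\dots,s$ apply the shear
\[
\alpha e_i+\beta e_{i+1}\ \longmapsto\ \alpha e_i+\bigl(\beta+t\,g_i(\alpha)\bigr)e_{i+1},
\]
with $t$ running from $0$ to $1$. Here $g_i$ is a smooth function with $g_i(\rk_i(p))=\rk_{i-1}(p)+\rk_{i+1}(p)$ for all $p\in P$. Since $e_{i-1}=-e_{i+1}$, this shear moves $p$ from $\rk_{i-1}(p)e_{i-1}+\rk_i(p)e_i$ to $\rk_i(p)e_i+\rk_{i+1}(p)e_{i+1}$. In the end $p$ is at $\rk_s(p)e_s$.

During shear $i$, the vector $q-p$ stays in the open half-plane centered on $\xi_ie_i$. So the central angles of consecutive half-planes, followed continuously, differ by less than $2$, and hence by exactly $\xi_{i-1}\xi_i$. The vector starts and ends in the central direction. Thus the pair advances $\sum_i\xi_{i-1}\xi_i$ quadrants.

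Follow the tangent angle $\theta$ at each point of the arc continuously, starting from $\frac12$. During shear $i$ a tangent cannot become parallel to $e_{i+1}$ unless it already is, and the angles $\frac12\pm(i+1)$ are parallel to $e_{i+1}$. By induction, $|\theta-\frac12|<i+1$ after shear $i$. After the last shear, compress the plane along $e_{s+1}$. This fixes $P$ and the angles $\frac12\pm s$. By compactness, all tangent angles outside $[\frac12-s,\frac12+s]$ converge uniformly to the ends of this interval. After enough compression we therefore have $-s<\theta<s+1$ along the whole arc.

Perturb the arc so that it has finitely many axis-parallel tangents. Replace the pieces between them by fine staircases that pass through $P$ and follow the tangent at those points. We obtain a simple orthogonal path that is isotopic to the arc relative to $P$. Each segment has an integer angle $d$, followed continuously along the path, that is the floor or the ceiling of a tangent angle. Hence $-s\le d\le s+1$. Turn the bends and the points of $P$ into vertices, and then halve every edge with $-s<d\le s$. This drawing is $\Gamma_O$.

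Assign to each edge a new angle $d'\in\{0,1\}$. Edges with $d=-s$ get $0$, edges with $d=s+1$ get $1$, and the two halves of a halved edge get $0$ and $1$. Give each edge the label $d'-d$, which lies in $[-s,s]$. Overlay $\Gamma_O$ with its wires and a box. Label the box and the crossings of two wires with $0$. Where a wire crosses an edge, give it the label of that edge, and let its labels change monotonically in between. The new turn between consecutive edges of the path is the difference of their values $d'$, so all angles are positive. Lemma~\ref{lem:realize} yields a straight-line drawing $\Gamma_I$ of the path with an equivalent set of wires. The spirality of each link equals its label, so $\Gamma_I$ has spirality at most $s$.

All edges of $\Gamma_I$ point right or up. Between consecutive points of $P$ the path has a bend in $\Gamma_O$, and hence a halved edge. So $P$ is a chain for $<_0$ in $\Gamma_I$. Interpolating linearly between $\Gamma_I$ and the initial segment is planar and keeps $P$ a chain. Together with the deformation above this proves (ii).

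Finally, apply increasing bijections to the two coordinate axes, separately in each drawing, to move $P$ to $A$ in $\Gamma_I$ and to $R^sB$ in $\Gamma_O$. These maps preserve orthogonality and spirality, and they can be performed continuously without any pair leaving its quadrant. This establishes (i) and preserves (ii).
\end{proof}

\end{document}
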